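# The shadow formula from one supporting line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beiglböck, Hobson and Norgilas proved that the shadow of $\mu$ in $\nu$ has potential $P_\nu-(P_\nu-P_\mu)^c$. We give a half-page proof of this theorem, including existence and uniqueness of the shadow. The proof uses only the definition of the convex hull. It needs no case analysis of the set where a function meets its hull, and no preliminary embedding of $\mu$ in $\nu$. Associativity and the formula for the counter-shadow follow in a few lines each.

## 1. The theorem and previous work

Let $\mathcal M$ be the set of finite positive Borel measures on $\mathbb R$ with finite first moment. For $\eta\in\mathcal M$ put
$$
\bar\eta=\int x\,\eta(dx),\qquad P_\eta(k)=\int (k-x)^+\,\eta(dx),\qquad C_\eta(k)=\int (x-k)^+\,\eta(dx).
$$
We call $P_\eta$ the *potential* of $\eta$. We use three orders on $\mathcal M$:

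- $\mu\le\nu$ if $\mu(A)\le\nu(A)$ for all Borel sets $A$;
- $\mu\le_{cx}\nu$ if $\int\varphi\,d\mu\le\int\varphi\,d\nu$ for all convex $\varphi:\mathbb R\to\mathbb R$;
- $\mu\le_E\nu$ if this inequality holds for all non-negative convex $\varphi$.

Given $\mu$ and $\nu$, call $\eta$ *admissible* if $\mu\le_{cx}\eta\le\nu$. For a function $D:\mathbb R\to\mathbb R$ that has a convex minorant, the *convex hull* $D^c$ is the supremum of all its convex minorants. It is the largest convex function below $D$.

**Theorem 1** (Beiglböck–Hobson–Norgilas). *Let $\mu,\nu\in\mathcal M$ with $\mu\le_E\nu$. There is a unique admissible measure $S^\nu(\mu)$, the shadow of $\mu$ in $\nu$, such that $S^\nu(\mu)\le_{cx}\eta$ for every admissible $\eta$. Its potential is*
$$
P_{S^\nu(\mu)}=P_\nu-(P_\nu-P_\mu)^c .
$$

This is Theorem 2 of the arXiv version of [5], and Theorem 4.7 of the journal version. Our references to [5] are to the arXiv version.

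### Previous proofs

Beiglböck and Juillet [4, Lemma 4.6] introduced the shadow and proved its existence and uniqueness. They first show that an admissible measure exists [4, Proposition 4.4]. They then minimise over potentials, and check the required concavity by finding local tangents at two kinds of points.

The explicit formula is due to [5], whose proof is the simplest we know in the literature. The work lies in showing that the right-hand side is a potential with the correct mass and first moment. This has two parts.

1. **Convexity.** Lemma 2 of [5] says that $g-(g-f)^c$ is convex whenever $f$ and $g$ are. One first proves that a hull is affine on intervals where it does not touch the function (Lemma 1). One then treats the contact points, followed by the possible positions of a chord relative to a maximal non-contact interval, which may be unbounded.

2. **Behaviour at infinity.** This is obtained from the existence of an admissible measure. The route goes through the construction of the largest such measure, the counter-shadow (Theorem 1), and then through Lemma 6, Corollary 2, Lemma 4 and Corollary 1.

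The convexity statement, for functions on $[0,1]$, was proved earlier by Alfonsi, Corbetta and Jourdain [1] in their work on Wasserstein projections. The formula has since been extended to supermartingale shadows in [2], which quotes the convexity lemma from [5], and to unordered measures in [3].

### What is new

The statements in this note are known. The contribution is a shorter proof of both parts above.

1. **Convexity** is proved with a single supporting line (Step 2 below). We never use that the hull is affine anywhere, or that it touches the function anywhere. Lemma 1 of [5], the non-contact intervals and the case analysis all disappear.

2. **Behaviour at infinity** is reduced to the single inequality (2). No admissible measure is needed in advance. The counter-shadow, an ingredient in [5], becomes a corollary.

The candidate potential and the final minimality argument are those of [5]. The two affine bounds behind (2) also occur, in an equivalent form, in the construction of the counter-shadow there. We observe that they suffice on their own. Step 2 follows the general idea of Perron's method: a local failure would allow a maximal subsolution to be raised. Its conclusion is a one-dimensional inequality of Lewy–Stampacchia type [7], but no result from that theory is used.

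## 2. Standard facts about potentials

From the definitions and dominated convergence,
$$
P_\eta(k)-C_\eta(k)=\eta(\mathbb R)\,k-\bar\eta,\qquad \lim_{k\to-\infty}P_\eta(k)=0=\lim_{k\to+\infty}C_\eta(k). \tag{1}
$$

We use three classical facts, valid for measures in $\mathcal M$. They are also taken as known in [5, Section 2.1]; see for example [6]. For completeness they are proved in the appendix.

**(A)** $P_\eta$ is convex and determines $\eta$. Moreover, $\eta\le\nu$ if and only if $P_\nu-P_\eta$ is convex.

**(B)** If $p:\mathbb R\to\mathbb R$ is convex and $p-P_\mu\to0$ at $\pm\infty$, then $p=P_\eta$ for some $\eta\in\mathcal M$ with the same mass and first moment as $\mu$.

**(C)** $\mu\le_{cx}\eta$ if and only if the two measures have the same mass and first moment and $P_\mu\le P_\eta$.

## 3. Proof of Theorem 1

Since $\mu\le_E\nu$, we have $P_\mu\le P_\nu$ and $C_\mu\le C_\nu$. Put
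$$
D=P_\nu-P_\mu\ge0,\qquad h=D^c,\qquad p=P_\nu-h .
$$

**Step 1: behaviour at infinity.** The functions $0$ and $D-(C_\nu-C_\mu)$ lie below $D$. Both are affine, by (1), so both lie below $h$. Hence
$$
0\ \le\ p-P_\mu\ =\ D-h\ \le\ \min\{P_\nu-P_\mu,\ C_\nu-C_\mu\}. \tag{2}
$$
By (1), the right-hand side tends to $0$ at $\pm\infty$.

**Step 2: $p$ is convex.** Suppose not. Then there are $a<x<b$ with $p(x)>L(x)$, where $L$ is the affine function that agrees with $p$ at $a$ and $b$. Let $\ell$ be a supporting line at $x$ of the convex function $P_\nu-L=h+(p-L)$. Then
$$
\ell(a)\le h(a),\qquad \ell(x)>h(x),\qquad \ell(b)\le h(b).
$$
Since $h$ is convex, the set $\{\ell>h\}$ is an interval. It contains $x$ but neither $a$ nor $b$, so
$$
\ell\le h\le D\qquad\text{outside }[a,b].
$$
By (2), the convex function $P_\mu$ is at most $L$ at $a$ and $b$, and hence on all of $[a,b]$. So
$$
\ell\le P_\nu-L\le D\qquad\text{on }[a,b].
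$$
Thus $\ell$ is a convex minorant of $D$, and therefore $\ell\le h$. This contradicts $\ell(x)>h(x)$.

**Step 3: conclusion.** By Steps 1 and 2 and (B), $p=P_S$ for some $S\in\mathcal M$ with the same mass and first moment as $\mu$. Since $p\ge P_\mu$ and $P_\nu-p=h$ is convex, (C) and (A) give $\mu\le_{cx}S\le\nu$.

Let $\eta$ be admissible. By (A) and (C), $P_\nu-P_\eta$ is a convex minorant of $D$, so it lies below $h$. This says that $P_S\le P_\eta$, and (C) gives $S\le_{cx}\eta$. Finally, two least admissible measures have the same potential by (C), so they coincide by (A). $\qquad\blacksquare$

**Remark.** Step 2 uses only that $P_\mu$ and $P_\nu$ are convex and that $h$ is the hull of their difference. It therefore proves the general statement [5, Lemma 2]: if $f,g:\mathbb R\to\mathbb R$ are convex and $g-f$ has a convex minorant, then $g-(g-f)^c$ is convex.

## 4. Associativity and the counter-shadow

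We now deduce the other two theorems of [5]. Theorem 1 says that $P_{\nu-S^\nu(\mu)}=(P_\nu-P_\mu)^c$. Equivalently, for every convex $u:\mathbb R\to\mathbb R$,
$$
u\le P_{\nu-S^\nu(\mu)}\iff u+P_\mu\le P_\nu . \tag{3}
$$

**Corollary 2** ([4, Theorem 4.8], [5, Theorem 3]). *Let $\mu_1,\mu_2,\nu\in\mathcal M$ with $\mu_1+\mu_2\le_E\nu$. Then $\mu_2\le_E\nu-S^\nu(\mu_1)$ and*
$$
S^\nu(\mu_1+\mu_2)=S^\nu(\mu_1)+S^{\nu-S^\nu(\mu_1)}(\mu_2).
$$

*Proof.* Since $\mu_1\le\mu_1+\mu_2$, we have $\mu_1\le_E\nu$. Put $\rho_1=\nu-S^\nu(\mu_1)$ and $\rho=\nu-S^\nu(\mu_1+\mu_2)$. If $u$ is convex then so is $u+P_{\mu_2}$, and two applications of (3) give
$$
u\le P_\rho\iff u+P_{\mu_2}+P_{\mu_1}\le P_\nu\iff u+P_{\mu_2}\le P_{\rho_1}. \tag{4}
$$
Taking $u=P_\rho$ gives $P_{\rho+\mu_2}\le P_{\rho_1}$. Both $\rho+\mu_2$ and $\rho_1$ have the mass and first moment of the signed measure $\nu-\mu_1$. By (C), $\mu_2\le\rho+\mu_2\le_{cx}\rho_1$, so $\mu_2\le_E\rho_1$.

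Now (4) says that $P_\rho=(P_{\rho_1}-P_{\mu_2})^c$. By Theorem 1 and (A), $\rho=\rho_1-S^{\rho_1}(\mu_2)$, which is the stated identity. $\qquad\blacksquare$

The equivalence (4) is the idea of [5, Lemma 3]. Here it also yields the order relation directly.

**Corollary 3** ([4, Lemma 4.5], [5, Theorem 1]). *Let $\mu\le_E\nu$. There is a unique admissible measure $T$ such that $\eta\le_{cx}T$ for every admissible $\eta$. Its potential is the convex hull of*
$$
k\mapsto\min\{P_\nu(k),\ C_\nu(k)+\mu(\mathbb R)k-\bar\mu\}. \tag{5}
$$

*Proof.* Let $\beta$ be the point mass with the same mass and first moment as $\nu-S^\nu(\mu)$, with $\beta=0$ if that mass is zero. For every admissible $\eta$, Jensen's inequality gives $\beta\le_{cx}\nu-\eta\le\nu$. Taking $\eta=S^\nu(\mu)$ shows that $\beta\le_E\nu$, so we may define
$$
T=\nu-S^\nu(\beta).
$$
For every admissible $\eta$, minimality of the shadow gives $S^\nu(\beta)\le_{cx}\nu-\eta$. By (C), this is equivalent to $\eta\le_{cx}T$. In particular $\mu\le_{cx}S^\nu(\mu)\le_{cx}T\le\nu$, so $T$ is admissible. Uniqueness follows as in Step 3.

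By Theorem 1, $P_T=(P_\nu-P_\beta)^c$. Since
$$
P_\beta(k)=\big((\nu(\mathbb R)-\mu(\mathbb R))k-(\bar\nu-\bar\mu)\big)^+,
$$
identity (1) shows that $P_\nu-P_\beta$ is the function (5). $\qquad\blacksquare$

## Appendix: proofs of the standard facts

For a finite measure $\eta$, write $F_\eta(t)=\eta((-\infty,t])$. Tonelli's theorem gives
$$
\int(k-x)^+\,\eta(dx)=\int_{-\infty}^kF_\eta(t)\,dt. \tag{6}
$$

**(A)** By (6), $P_\eta$ is convex with right derivative $F_\eta$, which determines $\eta$. Likewise, $P_\nu-P_\eta$ is convex exactly when $F_\nu-F_\eta$ is non-decreasing, that is, when $\nu-\eta$ is a positive measure.

**(B)** Let $m=\mu(\mathbb R)$. By (1), $p(k)\to0$ as $k\to-\infty$ and $mk-p(k)\to\bar\mu$ as $k\to+\infty$. The right derivative of $p$ is non-decreasing and right-continuous, and these asymptotics force its limits to be $0$ and $m$. It therefore equals $F_\eta$ for a measure $\eta$ of mass $m$.

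By (6), $\int(k-x)^+\,\eta(dx)=p(k)$. In particular, the negative part of $x$ is $\eta$-integrable, and $\int\min\{x,k\}\,\eta(dx)=mk-p(k)$. Letting $k\to\infty$, monotone convergence gives $\int x\,\eta(dx)=\bar\mu$. Hence $\eta\in\mathcal M$ has the required properties.

**(C)** For necessity, test with $\pm1$, $\pm x$ and $(k-x)^+$. For sufficiency, note that the hypotheses and (1) also give $C_\mu\le C_\eta$. Every convex $\varphi:\mathbb R\to\mathbb R$ satisfies
$$
\varphi(x)=\varphi(0)+\varphi'_+(0)\,x+\int_{(-\infty,0]}(k-x)^+\,\varphi''(dk)+\int_{(0,\infty)}(x-k)^+\,\varphi''(dk),
$$
where $\varphi''$ is the positive Stieltjes measure of the right derivative $\varphi'_+$. Integrating against $\mu$ and $\eta$ and applying Tonelli's theorem gives $\int\varphi\,d\mu\le\int\varphi\,d\eta$. $\qquad\blacksquare$
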